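# Equilibrium criticality and reentrant order in Josephson-junction arrays under strong oscillating magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the fully frustrated Josephson-junction array in a staggered field of amplitude $f_0$ and frequency $\Omega$, for which simulations have suggested a new universality class at $f_0>1/2$. We bound, uniformly in the system size, the deviation of the steady state from the equilibrium state with Josephson coupling $J_0(\pi f_0/2)$. The bound vanishes for weak driving, for fast driving and, at any fixed frequency, for strong driving. In each of these limits the finite-size data and the states of the infinite array become those of equilibrium, and the phase boundary becomes the reentrant curve $T_c=T_{\rm ch}|J_0(\pi f_0/2)|$, where $T_{\rm ch}$ is the equilibrium transition temperature. We also obtain the exact zero-temperature stability spectrum of the ordered states, which shows no instability at $f_0=1/2$.

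&nbsp;

The fully frustrated Josephson-junction array (FFJJA) realizes the fully frustrated $XY$ model and breaks a chiral Z$_2$ symmetry at low temperatures. Large simulations have shown that the equilibrium transition, at $T_{\rm ch}\approx0.453$, is of the Ising type, and that the often quoted exponent $\nu\approx0.8$ is a crossover effect [1]. In the kinetic Ising model, the transition under an oscillating field retains the equilibrium exponents [2], as expected from symmetry [3], and a scaling theory for periodic driving at the critical point is now available [4]. The FFJJA in a staggered oscillating field has appeared to be an exception. Simulating sizes $L\le32$, Jeon *et al.* [5] found equilibrium exponents for amplitudes $f_0<1/2$. For $f_0>1/2$ they found $\beta=0.36\pm0.08$ and $\nu=0.9\pm0.1$, independent of $f_0$. They linked this change to a zero-temperature threshold at $f_0=1/2$, and obtained a transition temperature that falls monotonically with $f_0$. Arrays driven by uniform alternating currents instead show reentrant order, with exponents compatible with equilibrium [6]. All these results on driven arrays are numerical, and to our knowledge the nature of the strongly driven state has remained open.

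Here we prove that strong driving brings the array back to equilibrium, with a renormalized coupling. Renormalization by a Bessel function is familiar from single junctions and driven lattices [7], and formal high-frequency expansions exist for classical stochastic systems [8]. Our result adds an error bound on the steady state that is uniform in the system size, holds through the critical region, and does not require high frequency. It therefore applies at the frequencies of Ref. [5] once the amplitude is large enough.

We use the model of Ref. [5]: resistively shunted junctions on an $L\times L$ lattice with fluctuating twist boundary conditions [9]. We take $L\ge4$ even and write $N=L^2$. The gauge-invariant phases $\theta_{ij}=\phi_i-\phi_j-A_{ij}-{\bf r}_{ij}\cdot{\bf\Delta}$ obey

$$
{\sum_j}'\big[\dot\theta_{ij}+\sin\theta_{ij}+\eta_{ij}\big]=0,\qquad
\sum_{\langle ij\rangle_{x\text{ or }y}}\big[\dot\theta_{ij}+\sin\theta_{ij}+\eta_{ij}\big]=0 . \tag{1}
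$$

The first equation conserves current at grain $i$. The second governs the twist ${\bf\Delta}$ and sets the total current in each direction to zero. The $\eta_{ij}$ are independent white noises of strength $2T$. The flux through the plaquette $R$ at $(x,y)$ is $\frac12+(-1)^{x+y}f_0\sin\Omega t$, with period $\tau=2\pi/\Omega$.

Orient each bond $e$ counterclockwise around its even plaquette, and hence clockwise around its odd one. The staggered magnetization and the dynamic order parameter of Ref. [5] are then

$$
m(t)=\frac1N\sum_R{\rm sgn}\sum_{e\in R}\sin\theta_e,\qquad Q=|\overline{m}| , \tag{2}
$$

where the bar denotes the average over $0\le t\le\tau$. Every plaquette now satisfies the same constraint, $\sum_{e\in R}\theta_e=\pi+2\pi f_0\sin\Omega t$ modulo $2\pi$. We therefore write

$$
\theta_e=\chi_e+a(t),\qquad a(t)=\alpha\sin\Omega t,\qquad \alpha=\pi f_0/2 . \tag{3}
$$

The vector $\chi$ lies on the fixed, connected, flat torus defined by $\sum_{e\in R}\chi_e=\pi$ modulo $2\pi$. Its tangent space has dimension $N+1$ and is spanned by the lattice gradients and the two uniform twists. Let $P$ be the orthogonal projection onto this space.

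Equation (1) says that $P(\dot\theta+\sin\theta+\eta)=0$. The vector $(1,\dots,1)$ is the sum of the even plaquette loops, so $P$ annihilates it. Thus, exactly,

$$
d\chi=-P\sin[\chi+a(t)]\,dt+\sqrt{2T}\,P\,dW , \tag{4}
$$

where $W$ is a standard Brownian motion. Functions and products of bond vectors are taken componentwise.

We first consider zero temperature. The four uniform configurations $\chi_e=\chi_*$, with $\chi_*=\pm\pi/4$ or $\pm3\pi/4$, solve Eq. (4) for all $f_0$ and $\Omega$. A small tangent perturbation $y$ obeys $\dot y=-\cos[\chi_*+a(t)]\,y$. All $N+1$ Floquet multipliers are therefore equal to

$$
\exp(-\tau J\cos\chi_*),\qquad J\equiv J_0(\alpha). \tag{5}
$$

The pair $\pm\pi/4$ is asymptotically stable for $J>0$ and unstable for $J<0$. The reverse holds for $\pm3\pi/4$. At every size and frequency, stability thus changes only at the zeros of $J$, namely $f_0\approx1.531,\ 3.514,\dots$. The sign changes of $m(t)$ that begin at $f_0=1/2$ involve no motion of $\chi$: the current $\sin[\chi_*+a(t)]$ simply passes through zero.

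On all four solutions $Q=|q(\pi/4)|$, where

$$
q(\psi)\equiv\overline{{\rm sgn}\sin(\psi+a)}=\frac4\pi\sum_{n=1,3,\dots}\frac{J_0(n\alpha)}{n}\sin n\psi . \tag{6}
$$

Symmetrizing in $a\to-a$ gives $q(\pi/4)=\sum_{n\in\mathbb Z}(-1)^nw_n$, where $w_n$ is the fraction of the period during which $|f_0\sin\Omega t-2n|<1/2$. For $1/2<f_0\le3/2$ this is the formula $Q=1-(2/\pi)\cos^{-1}(1/2f_0)$ of Ref. [5]. For larger amplitudes the terms $n\ne0$ must be included.

For $T>0$, Eq. (4) is a nondegenerate diffusion on a compact connected manifold. It has a unique periodic steady state, with smooth positive density $\rho_t$ and averages $\langle\cdot\rangle_t$. With $\nabla$ the gradient on the torus, define

$$
V_1=-\sum_e\cos\chi_e,\qquad V_2=\sum_e\sin\chi_e,\qquad v_j=\nabla V_j .
$$

Here $V_1$ is the fully frustrated $XY$ Hamiltonian, and the drift in Eq. (4) is $-v_1\cos a-v_2\sin a$. We compare $\rho_t$ with the equilibrium density $\rho_{\rm eq}\propto e^{-KV_1}$, where $K\equiv J/T$, by means of the relative Fisher information

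$$
I(t)=\big\langle|\nabla\ln(\rho_t/\rho_{\rm eq})|^2\big\rangle_t .
$$

The sign of $K$ is immaterial in equilibrium, because $\chi\to\chi+\pi$ reverses $K$ together with all chiralities. The small parameters of the problem are

$$
\delta^2=\frac{\min(f_0^2,\,1/f_0)}{\Omega^2},\qquad \epsilon^2=\delta^2\Big(1+\frac1T\Big). \tag{7}
$$

Throughout, $c$ denotes a numerical constant, independent of all parameters, whose value may change from line to line. Our main result is the following.

*For all even $L\ge4$ and all positive $T$, $\Omega$ and $f_0$ with $\epsilon\le1$,*

$$
\overline I/N\le c\,(1+|K|)^2\,\epsilon^2 . \tag{8}
$$

*Moreover, let $\epsilon\to0$ while $K$ tends to a finite value and $T$ and $1/\Omega$ stay bounded. At fixed $L$, the state $\rho_t$ converges weakly to $\rho_{\rm eq}$ at every phase of the drive. If also $L\to\infty$, at any rate, then every limit point of $\rho_t$ is an infinite-volume Gibbs state of the fully frustrated $XY$ model at coupling $K$.*

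At a fixed effective temperature $T/|J|$, this covers three limits:

- **Weak driving:** $f_0\to0$ at fixed $\Omega$.
- **Fast driving:** $\Omega\to\infty$ at any fixed $f_0$ with $J\neq0$.
- **Strong driving:** $f_0\to\infty$ at any fixed $\Omega$, keeping a fixed distance from the zeros of $J$. Here $|J|$ and $T$ are of order $f_0^{-1/2}$, so $\epsilon^2=O(f_0^{-1/2})$.

The proof combines the entropy method for lattice diffusions [10] with the iterated integrals used in averaging theory [11]. We start with the integrals. Set

$$
\zeta_1=\int_0^t(\cos a-J)\,dt',\qquad \zeta_2=\int_0^t\sin a\,dt',\qquad Z_{jk}=\int_0^t\zeta_j\dot\zeta_k\,dt' .
$$

Both $\zeta_j$ are periodic. Under a shift by $\tau/2$, $\zeta_1$ is unchanged and $\dot\zeta_2$ changes sign, so $Z_{12}$ is periodic. So are $Z_{jj}=\zeta_j^2/2$ and $Z_{21}=\zeta_1\zeta_2-Z_{12}$. We claim that

$$
|\dot\zeta_j|\le2,\qquad|\zeta_j|\le c\delta,\qquad \big(\overline{Z_{jk}^2}\big)^{1/2}\le c\delta^2 . \tag{9}
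$$

For $\alpha\le2$ this follows from $|\dot\zeta_j|\le\alpha$. For $\alpha>2$, put $u=\Omega t$ and $E_1(u)+iE_2(u)=\int_0^ue^{i\alpha\sin u'}du'$. Take $\sin u'$ as the integration variable. The second mean-value theorem then gives

$$
|E_j(u)|\le\frac{2}{\alpha\cos u}\qquad(0\le u<\pi/2).
$$

Using this up to $u=\pi/2-\alpha^{-1/2}$ and the trivial bound beyond, we obtain $|E_j|\le c\alpha^{-1/2}$ on the first quarter period. By symmetry the same holds on the whole period. Hence $|J|\le c\alpha^{-1/2}$ and $|\zeta_j|\le c\delta$. On the first quarter period we also have

$$
\Omega^2|Z_{12}|=\Big|\int_0^uE_1E_2'\,du'-J\Big(uE_2-\int_0^uE_2\,du'\Big)\Big|
\le\frac2\alpha\ln\frac2{\cos u}+\frac c\alpha .
$$

The function $Z_{12}$ is odd in $u$ and symmetric about $u=\pi/2$, and the logarithm is square integrable. This proves Eq. (9).

Next let ${\cal L}=\nabla^2-Kv_1\cdot\nabla$, and sum repeated indices over $1,2$. For any smooth $F$, Eq. (4) gives

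$$
\frac{d}{dt}\langle F\rangle_t=T\langle{\cal L}F\rangle_t-\dot\zeta_k\langle v_k\cdot\nabla F\rangle_t . \tag{10}
$$

Integration by parts on the torus gives

$$
\langle{\cal L}F\rangle_t=-\langle\nabla F\cdot\nabla\ln(\rho_t/\rho_{\rm eq})\rangle_t,
\qquad |\langle{\cal L}F\rangle_t|\le\sqrt{I}\,\max|\nabla F| . \tag{11}
$$

The Fokker-Planck equation is $\partial_t\rho_t=\nabla\cdot\{\rho_t[T\nabla\ln(\rho_t/\rho_{\rm eq})+\dot\zeta_jv_j]\}$. With Eq. (11) it yields

$$
\frac d{dt}\langle\ln(\rho_t/\rho_{\rm eq})\rangle_t=-TI+\dot\zeta_j\langle F_j\rangle_t,\qquad F_j\equiv{\cal L}V_j .
$$

The left side averages to zero over a period. We integrate the last term by parts twice in time, using Eq. (10) each time. With $F_{jk}\equiv v_k\cdot\nabla F_j$, the result is the exact identity

$$
\overline I=-\overline{\zeta_j\langle{\cal L}F_j\rangle}-\overline{Z_{jk}\langle{\cal L}F_{jk}\rangle}+\frac1T\,\overline{Z_{jk}\dot\zeta_l\langle v_l\cdot\nabla F_{jk}\rangle}. \tag{12}
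$$

The second integration by parts is what makes strong driving accessible. A single one would leave an estimate of order $\delta/T$, which does not vanish in that limit.

It remains to bound the gradients. Write $v_j=Pb_j$ with $b_1=\sin\chi$ and $b_2=\cos\chi$, so that $|v_j|\le\sqrt{2N}$. By lattice symmetry, all diagonal elements of $P$ equal $p_0=(N+1)/2N$. Thus $F_j=-p_0V_j-Kv_1\cdot v_j$, and

$$
\nabla F_j=-p_0v_j-KP(b_1'v_j+b_j'v_1),
$$

$$
F_{jk}=-p_0\,v_j\cdot v_k-K\sum_e(b_1'v_jv_k+b_j'v_1v_k)_e .
$$

Each term of $F_{jk}$ is a multiple of a sum $S=\sum_e(wv_jv_k)_e$, in which $w$ is $1$, $\sin\chi$ or $\cos\chi$. Its gradient is

$$
\nabla S=P\big[w'v_jv_k+b_j'P(wv_k)+b_k'P(wv_j)\big],
$$

so that $|\nabla S|\le\|v_j\|_4\|v_k\|_4+2\sqrt{2N}$.

We now show that $\|Pb\|_4\le c\|b\|_4$ for all $L$. The Hörmander-Mikhlin theorem on $\mathbb Z^2$ [12] states that a Fourier multiplier whose $n$th derivatives are $O(|{\bf k}|^{-n})$ is bounded on $\ell^p$ for $1<p<\infty$, with norm controlled by those bounds. Up to orientation signs, $P$ has such a symbol at ${\bf k}\ne0$, namely $d_\mu d_{\mu'}^*/|d|^2$ with $d_\mu=e^{ik_\mu}-1$. Cut this symbol off smoothly inside $|{\bf k}|<\pi/L$. The cutoff preserves the derivative bounds uniformly in $L$, leaves the allowed nonzero wave vectors unaffected, and makes the kernel summable. Applying the theorem to a periodic function truncated to ever larger boxes gives the bound on the finite lattice. The mode ${\bf k}=0$ adds an averaging operator of norm one.

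It follows that $|\nabla F_j|$ and $|\nabla F_{jk}|$ are at most $c(1+|K|)\sqrt N$. Equations (9), (11) and (12) then give

$$
\overline I\le c(1+|K|)\Big[(\delta+\delta^2)\sqrt{N\overline I}+\delta^2N/T\Big].
$$

Solving this quadratic inequality proves Eq. (8).

We also need to pass from period averages to a given phase of the drive. Let $F$ be a smooth function of a fixed finite set of bonds. By uniqueness, $\rho_t$ is invariant under translations by even lattice vectors, so we may replace $F$ by its average over them. That average has gradient $O(N^{-1/2})$ and Hessian of norm $O(N^{-1})$. Hence $v_k\cdot\nabla F$ is $O(1)$ and has gradient $O(N^{-1/2})$. Integrating Eq. (10), with one integration by parts in its last term, gives

$$
|\langle F\rangle_t-\langle F\rangle_0|\le c_F\Big[\tau T(1+\delta)\sqrt{\overline I/N}+(1+\tau)\delta\Big]=O(\epsilon), \tag{13}
$$

where $c_F$ depends only on $F$.

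We turn to the nature of the transition, beginning with finite arrays. Let $\lambda_L(K)>0$ be the spectral gap of $-{\cal L}$, which is a property of the undriven array. The squared total-variation distance between $\rho_t$ and $\rho_{\rm eq}$ is at most $1-(\int\sqrt{\rho_t\rho_{\rm eq}})^2$. This is the equilibrium variance of $\sqrt{\rho_t/\rho_{\rm eq}}$, so by the definition of the gap it is at most $I/4\lambda_L$. Therefore

$$
\overline{\|\rho_t-\rho_{\rm eq}\|_{\rm TV}^2}\le c\,(1+|K|)^2\,\epsilon^2L^2/\lambda_L . \tag{14}
$$

Together with Eq. (13), this proves the convergence at fixed $L$. If one further assumes the usual equilibrium scaling $\lambda_L\sim L^{-z}$ at criticality, then Eq. (14) excludes departures from equilibrium for $L\ll\epsilon^{-2/(2+z)}$.

At $t=0$ the staggered field vanishes, and $m(0)=N^{-1}\sum_R\sigma_R$ with $\sigma_R={\rm sgn}\sum_{e\in R}\sin\chi_e$. This is precisely the equilibrium order parameter. It is bounded, and its discontinuities have measure zero. Hence, in all three limits and for every $L$ and $n$,

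$$
\langle|m(0)|^n\rangle\longrightarrow\langle|m|^n\rangle_{\rm eq}\quad\text{at temperature }T/|J| . \tag{15}
$$

For any given set of sizes, the Binder cumulants and scaling plots of $m(0)$ thus converge to those of the undriven array.

The period average $Q$ needs more care, since strong driving reduces it by a factor of order $\alpha^{-1/2}$. Let $\psi_R=\arg\sum_{e\in R}e^{i\chi_e}$, so that the summand in Eq. (2) is ${\rm sgn}\sin(\psi_R+a)$. We show that at fixed $L$, in both the fast and the strong limit,

$$
\sqrt\alpha\,\Big[Q-\Big|\frac1N\sum_Rq\big(\psi_R(0)\big)\Big|\Big]\longrightarrow0\quad\text{in probability}. \tag{16}
$$

By Eq. (6), $\sqrt\alpha\,q$ is odd and uniformly bounded, and its first Fourier coefficient stays away from zero. So $\sqrt\alpha\,Q$ is asymptotically distributed as the equilibrium magnetization of a nonvanishing one-plaquette chirality.

The following estimates hold outside an event of arbitrarily small probability. First, $\chi(t)-\chi(0)\to0$ uniformly over a period. For fast driving this holds because $\tau\to0$. For strong driving, the integrated noise in Eq. (4) is $O(\sqrt T)$, and the remaining part of $\chi$ has bounded velocity. Since $\int_0^te^{ia}dt'=O(\alpha^{-1/2})$, one integration by parts shows that the integrated drift also tends to zero.

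The sum defining $\psi_R$ is almost surely nonzero in equilibrium. Consequently $s\equiv\max_t|\psi_R(t)-\psi_R(0)|\to0$, which proves Eq. (16) for fast driving. By the Hölder continuity of $W$, moreover, $\psi_R$ changes by $O(h+T^{1/2}h^{1/3})$ in a time $h$.

For strong driving, fix $\Lambda\ge4$ and divide the period into two parts.

(i) Where $|\cos u|<\Lambda\alpha^{-1/2}$, the phase $a$ varies by at most $\Lambda^2$ around each extremum, and $|d^2a/du^2|\ge\alpha/2$. Replacing $\psi_R(t)$ by $\psi_R(0)$ therefore changes the sign only on a set of measure $O(\Lambda^2\sqrt{s/\alpha})=o(\alpha^{-1/2})$.

(ii) Divide the rest into cycles in which $a$ changes by $2\pi$. Each has length $h=O(1/\alpha|\cos u|)$. Freezing $\psi_R$ within each cycle costs $O\big(\int(h+T^{1/2}h^{1/3})du\big)=O(\alpha^{-7/12})$ in total. With $\psi_R$ frozen, the integral of the sign with respect to $a$ vanishes over a cycle. The cycle therefore contributes at most $2\pi$ times the variation of $|da/du|^{-1}$ across it. These contributions, together with the incomplete end cycles, sum to at most $c/(\Lambda\sqrt\alpha)$. The same bound holds for the corresponding part of $q(\psi_R(0))$.

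Letting $\alpha\to\infty$ and then $\Lambda\to\infty$ proves Eq. (16).

Finally, we consider the infinite array. Let $\partial_i=\partial/\partial\phi_i$. Since $\sum_i(\partial_iF)^2\le8|\nabla F|^2$, translation invariance gives $\langle[\partial_i\ln(\rho_t/\rho_{\rm eq})]^2\rangle_t\le cI/N$. For smooth local $F$, therefore,

$$
|\langle\partial_iF-KF\partial_iV_1\rangle_t|=|\langle F\,\partial_i\ln(\rho_t/\rho_{\rm eq})\rangle_t|\le c\max|F|\sqrt{I/N}. \tag{17}
$$

By Eqs. (8) and (13), the left side is $O(\epsilon)$ at every $t$, uniformly in $L$. It thus vanishes in any limit state.

Let $V_B$ be the energy of the bonds touching a finite set $B$ of grains. Replacing $F$ by $Fe^{KV_B}$ gives $\langle e^{KV_B}\partial_iF\rangle=0$ for $i\in B$. The limit state weighted by $e^{KV_B}$ is therefore invariant under rotation of each phase in $B$. In other words, the conditional distribution in $B$ is proportional to $e^{-KV_B}$. This is the Gibbs property, and the proof of the main result is complete.

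The limiting state thus undergoes the equilibrium chiral transition at

$$
T_c=T_{\rm ch}\,|J_0(\pi f_0/2)|\simeq\frac{2T_{\rm ch}}{\pi\sqrt{f_0}}\Big|\cos\Big(\frac{\pi f_0}2-\frac\pi4\Big)\Big| , \tag{18}
$$

where the last form holds for large $f_0$. The ordered region consists of infinitely many lobes, separated by the stability thresholds of Eq. (5). For the value of $T_{\rm ch}$ and the exponents $\nu=1$ and $\beta=1/8$, we rely on the equilibrium simulations [1].

Reentrance itself can be established without numerical input. Chiral order in equilibrium has been derived from reflection positivity [13]. We need it for every Gibbs state invariant under even translations, and follow the idea of Ref. [14]. The claim is that such states satisfy

$$
\langle\sigma_R\sigma_{R'}\rangle\ge\tfrac12\quad\text{for all }R,R'\text{ when }|K|\ge K_1, \tag{19}
$$

for some constant $K_1$. We may take $K>0$.

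Under the plaquette constraint, $\sum_{e\in R}\cos\chi_e$ is stationary only when all four $\sin\chi_e$ are equal. The stationary values are $\pm2$ and $\pm2\sqrt2$, and the maximum occurs only at $\chi_e\equiv\pi/4$ and $\chi_e\equiv-\pi/4$. Call a plaquette good if the sum exceeds $2\sqrt2-\gamma$, and bad otherwise. For small fixed $\gamma$, good plaquettes that share a bond have equal $\sigma_R$.

On an even $n\times n$ lattice with periodic phases, the couplings in the Landau gauge are $\pm1$ and are symmetric about every line of sites. The equilibrium measure is therefore reflection positive. The chessboard estimate [15] then bounds the probability that $k$ given plaquettes are bad by $p^k$, where $p^{n^2}$ is the probability that all are bad. Bounding the partition function below by the configurations with every phase within $\gamma/16$ of a ground state gives $p\le(16\pi/\gamma)e^{-K\gamma/4}$.

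Place $R$ and $R'$ in the central quarter of a square block of even side. Call the block broken if no bond-connected chain of good plaquettes joins them inside it. A broken block contains a separating cluster of $k\ge1$ bad plaquettes, connected through bonds or corners. This cluster either contains or surrounds one of $R$ and $R'$, or crosses the block between them. In either case it lies within distance $ck$ of one of them, so there are at most $c^k$ possible clusters.

Now tile the lattice with $M$ blocks. Any $l$ given blocks are all broken with probability at most $[\sum_{k\ge1}(cp)^k]^l$. This is below $2^{-8l}$ for $K\ge K_1$, whatever the block size. The probability that at least $M/4$ blocks are broken is then at most $2^M2^{-2M}=2^{-M}$.

In an $n\times n$ box, any Gibbs state has density at most $e^{cKn}$ relative to the periodic measure, while $M$ grows as $n^2$. The $O(n)$ blocks at the boundary are a negligible fraction of the total. Letting $n\to\infty$ and using translation invariance, we find that a block is broken with probability at most $1/4$. This proves Eq. (19).

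Now fix any $\Omega$ and any two plaquettes without a common grain, take $L\to\infty$, and let $T$ be small. For amplitudes $g\le T^2f_0\le2g$, the coupling $K$ is bounded and $\epsilon^2=O(T)$. If the constant $g$ is small enough, $|K|$ runs from zero to above $K_1$ in each lobe of this range. At $K=0$ the two chiralities are uncorrelated in equilibrium. Hence, as $f_0$ is raised at fixed temperature and frequency, their correlation in the infinite driven array alternates between $o(1)$ and at least $\frac12-o(1)$. The number of alternations is of order $T^{-2}$.

These conclusions concern the limit $\epsilon\to0$. We have not proved that at fixed $\epsilon>0$ the order extends to infinite distance, or that the asymptotic exponents are exactly those of the Ising model, although the symmetry argument of Ref. [3] suggests both. The anomalous scaling plot of Ref. [5], at $f_0=0.8$ and $\Omega/2\pi=0.08$, has $\delta\approx1.6$ and lies outside the range of Eq. (8). Equations (15) and (16) show, however, that nonequilibrium scaling cannot persist throughout $f_0>1/2$ at the sizes studied there. At the same frequency, the data return to equilibrium as the amplitude grows. At the same amplitude, they do so as the frequency grows.

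In summary, we have reduced the staggered drive of the FFJJA to a uniform rotation of the bond phases and bounded the resulting departure from equilibrium uniformly in the system size. At zero temperature the ordered states change stability only at the zeros of $J_0(\pi f_0/2)$, and $f_0=1/2$ is not a stability threshold. At finite temperatures the limits of weak, fast and strong driving all give the equilibrium fully frustrated $XY$ model at temperature $T/|J_0(\pi f_0/2)|$. The strong-driving limit therefore has the equilibrium Z$_2$ critical behavior at every frequency, along a phase boundary with infinitely many reentrant lobes.

---

[1] M. Hasenbusch, A. Pelissetto, and E. Vicari, J. Stat. Mech. P12002 (2005); arXiv:cond-mat/0509682.

[2] G. Korniss, C. J. White, P. A. Rikvold, and M. A. Novotny, Phys. Rev. E **63**, 016120 (2000).

[3] G. Grinstein, C. Jayaprakash, and Y. He, Phys. Rev. Lett. **55**, 2527 (1985).

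[4] A. Pelissetto and E. Vicari, arXiv:2608.05936.

[5] G. S. Jeon, H. J. Kim, M. Y. Choi, B. J. Kim, and P. Minnhagen, Phys. Rev. B **65**, 184510 (2002).

[6] G. S. Jeon, J. S. Lim, H. J. Kim, and M. Y. Choi, Phys. Rev. B **66**, 024511 (2002).

[7] S. Shapiro, Phys. Rev. Lett. **11**, 80 (1963); A. Eckardt, C. Weiss, and M. Holthaus, *ibid.* **95**, 260404 (2005). For reentrant Z$_2$ breaking in a single driven junction, see arXiv:2507.22495.

[8] S. Higashikawa, H. Fujita, and M. Sato, arXiv:1810.01103; M. Sato and T. N. Ikeda, arXiv:2508.01783.

[9] B. J. Kim, P. Minnhagen, and P. Olsson, Phys. Rev. B **59**, 11506 (1999).

[10] R. Holley, Commun. Math. Phys. **23**, 87 (1971); R. Holley and D. Stroock, J. Funct. Anal. **42**, 29 (1981).

[11] J. Kurzweil and J. Jarník, Z. Angew. Math. Phys. **38**, 241 (1987); W. Liu, SIAM J. Control Optim. **35**, 1989 (1997).

[12] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. IV. For the lattice version, see Y. Hong and C. Yang, arXiv:1806.07093.

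[13] Z. Nussinov, arXiv:cond-mat/0107339.

[14] M. Biskup and R. Kotecký, Commun. Math. Phys. **264**, 631 (2006).

[15] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, arXiv:math-ph/0610025.
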